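\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{maintheorem}{Main Theorems}
\newtheorem*{mainproblem}{Main Problems}
\numberwithin{definition}{section}
\def\D{{\mathbb{D}}}
\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\T{{\mathbb{T}}}
\def\UU{{\mathcal{U}}}
\def\Hol{{\mathcal{S}}}
\def\e{\varepsilon}
\def\vp{\varphi}

\begin{document}

\title{Self-maps and operators that preserve Abel universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic function on the unit disc $\D$ is Abel universal if its dilates are dense in $C(K)$ for each proper compact subset $K$ of the unit circle. Charpentier, Manolaki and Maronikolakis showed that rotations are the only holomorphic self-maps of $\D$, continuous on $\overline{\D}$, which preserve this property under right composition, and they left the discontinuous case open. We settle it in a strong form: there is a single Abel universal function $f$ such that, for every holomorphic self-map $\Phi$ and every non-constant entire function $g$, the function $g\circ f\circ\Phi$ is Abel universal if and only if $\Phi$ is a rotation. We then determine which non-degenerate operators $f\mapsto G(z,f\circ\Phi,\dots,f^{(d)}\circ\Phi)$, with $G$ holomorphic, preserve Abel universality. Finally, we show that $f\circ\Phi$ is Abel universal for a generic pair $(f,\Phi)$, in which case $\Phi$ is an infinite Blaschke product.
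\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the open unit disc, $\T$ for its boundary, $H(\D)$ for the space of holomorphic functions on $\D$, $A(\D)$ for the disc algebra, and $\Hol$ for the set of all holomorphic maps $\D\to\D$. Both $H(\D)$ and $\Hol$ carry the topology of local uniform convergence. The dilates of $f\in H(\D)$ are the functions $f_r(z)=f(rz)$. Throughout, $\rho=(r_n)_{n\geq1}$ is a strictly increasing sequence in $(0,1)$ with limit $1$.

\begin{definition}[Abel universal functions]
A function $f\in H(\D)$ belongs to $\UU_A(\D,\rho)$ if, for each compact set $K\subsetneq\T$ and each $\vp\in C(K)$, some subsequence of $(f_{r_n})_n$ converges to $\vp$ uniformly on $K$. The union of these classes over all $\rho$ is denoted by $\UU_A(\D)$, and its members are called Abel universal.
\end{definition}

Charpentier \cite{Ch} proved that $\UU_A(\D,\rho)$ is a dense $G_\delta$ subset of $H(\D)$. Its behaviour under composition was studied by Charpentier, Manolaki and Maronikolakis \cite{CMM}, whose two main results are the following.
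\begin{itemize}
\item If $f\in\UU_A(\D,\rho)$ and $g$ is holomorphic and non-constant on $f(\D)$, then $g\circ f\in\UU_A(\D,\rho)$ \cite[Theorem 2.1]{CMM}.
\item Suppose that $\Phi\in\Hol$ is \emph{continuous on $\overline{\D}$}. Then $f\circ\Phi\in\UU_A(\D)$ for all $f\in\UU_A(\D,\rho)$ if and only if $\Phi$ is a rotation \cite[Theorem 3.1]{CMM}.
\end{itemize}
The case of a general $\Phi\in\Hol$ is left open in \cite[Remark 3.6]{CMM}, and we know of no later work on it. For other operations there are individual counterexamples. The class $\UU_A(\D,\rho)$ is not invariant under differentiation, by a result of Charpentier and Mouze \cite{CM}, nor under multiplication by $1-z$ \cite{CMM2}.

All of these operations have the form
\begin{equation}\label{T}
Tf(z)=G\bigl(z,f(\Phi(z)),f'(\Phi(z)),\dots,f^{(d)}(\Phi(z))\bigr),
\end{equation}
at least when $g$ is entire. Here $d\geq0$, $\Phi\in\Hol$, and $G(z,w_0,\dots,w_d)$ is holomorphic on $\D\times\C^{d+1}$. We call $T$ \emph{non-degenerate} if $G$ is not a function of $z$ alone and $\sup_\D|\Phi|=1$. (For a degenerate $T$, the function $Tf$ depends only on the values of $f$ on a fixed compact subset of $\D$; see Remark \ref{degenerate}.) This suggests two problems.

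\begin{mainproblem}\leavevmode
\begin{enumerate}
\item Which maps $\Phi\in\Hol$, with no assumption at the boundary, preserve Abel universality under composition from the right?
\item Which non-degenerate operators \eqref{T} preserve Abel universality?
\end{enumerate}
\end{mainproblem}

We solve both, and we also describe the generic situation.

\begin{maintheorem}\leavevmode
\begin{enumerate}[\rm(A)]
\item There is a dense set of functions $f\in\UU_A(\D,\rho)$, each mapping $\D$ onto $\C$, with the following property. For every $\Phi\in\Hol$ and every entire function $g$,
\[
g\circ f\circ\Phi\in\UU_A(\D)\iff g\text{ is non-constant and }\Phi\text{ is a rotation}.
\]
\item A non-degenerate operator \eqref{T} maps $\UU_A(\D,\rho)$ into $\UU_A(\D)$ if and only if $\Phi$ is a rotation, $G$ does not depend on $w_1,\dots,w_d$, and $G$ has the lifting property of Definition \ref{lifting}. When $G=u(z)g(w_0)+v(z)$, this property holds exactly when $u,v\in A(\D)$ and $u$ has no zero on $\T$.
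\item For every $f$ in a residual subset of $\UU_A(\D,\rho)$, the infinite Blaschke products $\Phi$ with $f\circ\Phi\in\UU_A(\D,\rho)$ form a residual subset of $\Hol$.
\end{enumerate}
\end{maintheorem}

Theorem (A) removes the continuity assumption from \cite[Theorem 3.1]{CMM}. It is also new for automorphisms, since the counterexample in \cite{CMM} is built for a given $\Phi$, while here one function serves for all $\Phi$ and all $g$. Theorem (C) shows that the strategy of \cite{CMM} does not extend to general symbols. That strategy begins by proving that a continuous $\Phi$ must be an automorphism as soon as $f\circ\Phi$ is Abel universal for one $f\in\UU_A(\D,\rho)$ \cite[Proposition 3.3]{CMM}. By (C), this statement is false without continuity.

The idea of destroying universality by prescribing a function on a set that meets every dilate of $K$ comes from \cite[Section 3]{CM} and \cite[Theorem 3.4]{CMM}, where the set lies on two curves. For (A) we make $f$ bounded outside a very thin tree-shaped domain, and we prove that only monomials can send a sequence of arcs $s_kK$ to the boundary inside this domain. For (B) we use short radial segments transversal to the curves $\Phi(sK)$. The ``if'' part of (A), and that of the last assertion of (B), rest on \cite[Theorem 2.1]{CMM}.

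Sections \ref{right}, \ref{operators} and \ref{generic} contain the proofs of (A), (B) and (C), respectively. They use the following conventions. An \emph{arc} is a closed subarc $K$ of $\T$ whose length satisfies $0<|K|<2\pi$, and $\|h\|_F=\sup_F|h|$. We fix a sequence $(K_n,p_n)_{n\geq1}$ which lists, infinitely often, every pair made of an arc whose endpoints are roots of unity and a polynomial with coefficients in $\Q+i\Q$. By Mergelyan's theorem, if $t_n$ are terms of $\rho$ with $t_n\to1$, then
\begin{equation}\label{crit}
\|f_{t_n}-p_n\|_{K_n}\to0\quad\Longrightarrow\quad f\in\UU_A(\D,\rho).
\end{equation}
It is clear that $\UU_A(\D,\rho)$ is invariant under rotations of the variable and under addition of functions in $A(\D)$.

\section{Composition from the right with an arbitrary self-map}\label{right}

We prove a statement stronger than Theorem (A). It only requires $f\circ\Phi$ to be large on a sequence of dilates of one arc.

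\begin{theorem}\label{test}
There exists $f_0\in\UU_A(\D,\rho)$ such that, for every polynomial $P$, the function $f=f_0+P$ maps $\D$ onto $\C$ and has the following property. If $\Phi\in\Hol$ and an arc $K$ satisfy
\begin{equation}\label{large}
\limsup_{s\to1}\ \min_{\zeta\in K}|f(\Phi(s\zeta))|=\infty,
\end{equation}
then $\Phi(z)=\lambda z^m$, where $|\lambda|=1$ and $m$ is a positive integer with $m|K|<2\pi$.
\end{theorem}

\begin{proof}[Deduction of Theorem {\rm(A)}]
The functions $f=f_0+P$ belong to $\UU_A(\D,\rho)$ and are dense in $H(\D)$. Suppose that $g\circ f\circ\Phi\in\UU_A(\D)$. Then $g$ is non-constant. Let $K$ be a half-circle. The dilates of $g\circ f\circ\Phi$ approximate arbitrarily large constants on $K$, and $g$ is bounded on bounded sets, so \eqref{large} holds. Hence $\Phi(z)=\lambda z^m$ with $m\pi<2\pi$, that is, $\Phi$ is a rotation. The converse follows from \cite[Theorem 2.1]{CMM}.
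\end{proof}

In particular, the question in \cite[Remark 3.6]{CMM} has the following answer.

\begin{cor}
For any $\Phi\in\Hol$, the following are equivalent:
\begin{enumerate}
\item $f\circ\Phi\in\UU_A(\D,\rho)$ for all $f\in\UU_A(\D,\rho)$;
\item $f\circ\Phi\in\UU_A(\D)$ for all $f\in\UU_A(\D)$;
\item $\Phi$ is a rotation.
\end{enumerate}
\end{cor}

To prove Theorem \ref{test} we introduce a domain $\Omega$ made of thin slit annuli joined by a narrow channel. Choose $\theta_n\in(0,2\pi)$ with $e^{i\theta_n}\notin K_n$. Choose positive numbers $\delta_n$ and $\kappa_n$ such that
\begin{gather*}
\delta_n<\min\{r_n,(1-r_n)^2\},\qquad r_n+\delta_n<r_{n+1}-\delta_{n+1},\\
\kappa_n<\min\{1/n,\ \theta_n,\ 2\pi-\theta_n,\ \theta_{n+1},\ 2\pi-\theta_{n+1}\}.
\end{gather*}
Put
\begin{align*}
S_n&=\{re^{i\theta}:\ |r-r_n|<\delta_n,\ \theta_n-2\pi<\theta<\theta_n\},\\
C_n&=\{re^{i\theta}:\ r_n<r<r_{n+1},\ |\theta|<\kappa_n\},
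\end{align*}
and $\Omega=\bigcup_n(S_n\cup C_n)$. Note that $r_nK_n\subset S_n$ and that the sets $S_n$ are open and pairwise disjoint. The set $C_n$ meets $S_k$ only for $k=n,n+1$, and on these overlaps the two determinations of $\theta$ above agree, by the choice of $\kappa_n$. Therefore
\begin{equation}\label{arg}
\text{$\Omega$ carries a continuous branch of $\arg z$ with values in $(-2\pi,2\pi)$.}
\end{equation}

The first lemma is the rigidity statement.

\begin{lemma}\label{rigid}
Let $\Phi\in\Hol$, let $K$ be an arc, and let $(s_k)_k$ increase to $1$. Suppose that $\Phi(s_kK)\subset\Omega$ for all $k$ and that $\min_{s_kK}|\Phi|\to1$. Then $\Phi(z)=\lambda z^m$, where $|\lambda|=1$ and $m$ is a positive integer with $m|K|<2\pi$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $\Phi$ extends across a subarc of $K$.} By Fatou's theorem there is an arc $I\subset K$ at whose endpoints $\zeta_1,\zeta_2$ the function $\Phi$ has radial limits $\lambda_1,\lambda_2$. These are unimodular, because $\min_{s_kK}|\Phi|\to1$. After discarding finitely many $s_k$, we may assume that $|\Phi(s\zeta_i)-\lambda_i|<1/2$ for $s_1\leq s<1$ and $i=1,2$. For $j<k$ let
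\[
Q_{j,k}=\{s\zeta:\ s_j\leq s\leq s_k,\ \zeta\in I\}.
\]
The function $\Phi$ has no zero on $\partial Q_{1,k}$. By \eqref{arg}, the increment of its argument along each circular side of $Q_{1,k}$ is less than $4\pi$ in absolute value. Along each radial side it is less than $\pi$. By the argument principle, $\Phi$ has at most four zeros in $Q_{1,k}$, whatever $k$ is.

Consequently, once $j$ is large, $\Phi$ has no zero in any $Q_{j,k}$. The minimum principle then gives, on $Q_{j,k}$,
\[
|\Phi|\geq\min\Bigl\{\min_{s_jK}|\Phi|,\ \min_{s_kK}|\Phi|,\ \inf_{s\geq s_j}|\Phi(s\zeta_1)|,\ \inf_{s\geq s_j}|\Phi(s\zeta_2)|\Bigr\}.
\]
The right-hand side tends to $1$ as $j\to\infty$, uniformly in $k>j$. Thus $|\Phi(s\zeta)|\to1$ as $s\to1$, uniformly for $\zeta\in I$. By the reflection principle, $\Phi$ extends holomorphically across the interior of $I$, and $|\Phi|=1$ there. In particular $\Phi$ is not constant.

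\smallskip
\textbf{Step 2: $\Phi$ is a monomial.} Choose an arc $I'$ in the interior of $I$ on which $\Phi\neq1$ and $\Phi'\neq0$, and put $q(z)=z\Phi'(z)/\Phi(z)$. Since $|\Phi|=1$ on $I'$, the function $q$ is real on $I'$, and
\begin{equation}\label{expansion}
1-|\Phi(s\zeta)|=(1-s)\bigl(q(\zeta)+o(1)\bigr)\qquad(s\to1,\ \zeta\in I').
\end{equation}
Hence $q>0$ on $I'$.

The closure of $\bigcup_nC_n$ meets $\T$ only at $1$, so it is disjoint from the compact set $\Phi(I')$. For large $k$, the connected set $\Phi(s_kI')$ therefore lies in $\bigcup_nS_n$, and so in a single $S_{n(k)}$. Moreover $n(k)\to\infty$. Since $\delta_n<(1-r_n)^2$, we obtain
\[
\frac{1-|\Phi(s_k\zeta)|}{1-r_{n(k)}}\to1\qquad(k\to\infty,\ \zeta\in I').
\]
Together with \eqref{expansion}, this gives $q(\zeta)=\lim_k(1-r_{n(k)})/(1-s_k)$ for every $\zeta\in I'$. So $q$ equals a constant $m>0$ on $I'$, and $z\Phi'=m\Phi$ in $\D$ by the identity theorem. Comparing Taylor coefficients, we see that $m$ is an integer and $\Phi(z)=\lambda z^m$. Also $|\lambda|=1$, as $|\Phi|=1$ on $I'$.

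Finally, if $m|K|\geq2\pi$, then $\Phi(s_kK)\subset\Omega$ is a full circle centred at $0$, which contradicts \eqref{arg}.
\end{proof}

The second lemma supplies the function. We use Arakelyan's theorem \cite[Chapter IV]{Gaier} in the following form. Let $\D^*=\D\cup\{*\}$ be the one-point compactification of $\D$, and let $F$ be relatively closed in $\D$. If $\D^*\setminus F$ is connected, and locally connected at $*$, then every function continuous on $F$ and holomorphic in its interior is a uniform limit on $F$ of functions in $H(\D)$.

\begin{lemma}\label{construct}
There exists $f_0\in\UU_A(\D,\rho)$ such that $|f_0|<1$ on $\D\setminus\Omega$ and $(f_0+P)(\D)=\C$ for every polynomial $P$.
\end{lemma}

\begin{proof}
Let $\Delta_n$ be a closed disc contained in $C_n\cap\{r_n+\delta_n<|z|<r_{n+1}-\delta_{n+1}\}$, and set
\[
F=(\D\setminus\Omega)\cup\bigcup_n(r_nK_n\cup\Delta_n).
\]
This set is relatively closed in $\D$. Its complement in $\D$ is the union of the sets $S_n'=S_n\setminus r_nK_n$ and $C_n'=C_n\setminus\Delta_n$. These are connected: in polar coordinates, $S_n'$ is an open rectangle with a compact segment removed. Moreover $C_n'$ meets both $S_n'$ and $S_{n+1}'$.

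It follows that $W_N=\bigcup_{n\geq N}(S_n'\cup C_n')$ is connected and accumulates at $*$. It lies in $\{|z|>r_N-\delta_N\}$ and contains every point of $\D\setminus F$ of modulus greater than $r_N$. Thus the sets $W_N\cup\{*\}$ form a base of connected neighbourhoods of $*$ in $\D^*\setminus F$, and the first of them is all of $\D^*\setminus F$. So Arakelyan's theorem applies to $F$.

Each of the sets $\D\setminus\Omega$, $r_nK_n$, $\Delta_n$ is open and closed in $F$. Define $\phi$ on $F$ to be $0$ on $\D\setminus\Omega$, to be $p_n(z/r_n)$ on $r_nK_n$, and to be a complex affine map of $\Delta_n$ onto $\{|w|\leq n\}$ on $\Delta_n$. Let $\omega=1/n$ on $r_nK_n$ and $\omega=1$ on the rest of $F$. As usual in tangential approximation, we apply the theorem twice. We first obtain $h\in H(\D)$ with $|h-\log\omega|<1$ on $F$, and then $h_1\in H(\D)$ with $|h_1-\phi e^{-h}|<1/3$ on $F$. The function $f_0=h_1e^h$ satisfies $|f_0-\phi|<\omega$ on $F$.

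Hence $|f_0|<1$ on $\D\setminus\Omega$, and $f_0\in\UU_A(\D,\rho)$ by \eqref{crit}. By Rouch\'e's theorem, $(f_0+P)(\Delta_n)$ contains the disc $\{|w|<n-1-\|P\|_\D\}$, so $f_0+P$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Take $f_0$ from Lemma \ref{construct}. Then $f=f_0+P$ is onto, and it is bounded on $\D\setminus\Omega$. By \eqref{large} there is a sequence $(s_k)_k$ increasing to $1$ with $\min_{s_kK}|f\circ\Phi|\to\infty$. Thus $\Phi(s_kK)\subset\Omega$ for large $k$. Since $f$ is bounded on compact subsets of $\D$, we also have $\min_{s_kK}|\Phi|\to1$. Lemma \ref{rigid} now gives the conclusion.
\end{proof}

\begin{remark}{\rm
The conclusion of Theorem \ref{test} is sharp. If $|\lambda|=1$ and $m|K|<2\pi$, then $\zeta\mapsto\lambda\zeta^m$ maps $K$ homeomorphically onto an arc. So the dilates of $f(\lambda z^m)$ are dense in $C(K)$ for every Abel universal $f$.}
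\end{remark}

\section{Weighted composition and differential operators}\label{operators}

\subsection{Main result}

The condition on $G$ in Theorem (B) says that the equation $G(r_n\zeta,\vp(\zeta))=\psi(\zeta)$ has approximate continuous solutions which are stable and do not depend on $n$.

\begin{definition}\label{lifting}
A holomorphic function $G$ on $\D\times\C$ has the \emph{lifting property} (along $\rho$) if, for each arc $K$, each $\psi\in C(K)$ and each $\e>0$, there exist $\vp\in C(K)$, $\delta>0$ and $N\geq1$ such that
\[
|G(r_n\zeta,w)-\psi(\zeta)|\leq\e\qquad\text{whenever }n\geq N,\ \zeta\in K,\ |w-\vp(\zeta)|<\delta.
\]
\end{definition}

If $G$ extends continuously to $\overline{\D}\times\C$, this just means that the map $\vp\mapsto G(\cdot,\vp(\cdot))$ has dense range in $C(K)$ for every arc $K$. For $G=g(w)$, it is the Iversen-type property proved in \cite[Theorem 2.3]{CMM}.

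\begin{theorem}\label{class}
For a non-degenerate operator $T$ of the form \eqref{T}, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $T$ maps $\UU_A(\D,\rho)$ into $\UU_A(\D,\rho)$;
\item $T$ maps $\UU_A(\D,\rho)$ into $\UU_A(\D)$;
\item $\Phi$ is a rotation, $G$ depends only on $(z,w_0)$, and $G$ has the lifting property.
\end{enumerate}
\end{theorem}

We fix a non-degenerate $T$ and prove three lemmas. We write $\|h\|_{F,d}=\max_{0\leq i\leq d}\|h^{(i)}\|_F$. A family of sets is \emph{locally finite} if each compact subset of $\D$ meets only finitely many of its members. The first lemma is a routine form of Runge's theorem.

\begin{lemma}\label{runge}
Let $(F_j)_j$ be a locally finite family of pairwise disjoint connected compact subsets of $\D$, each with connected complement. Let $h_j$ be holomorphic near $F_j$, and let $\eta_j>0$. Then some $f\in H(\D)$ satisfies $\|f-h_j\|_{F_j,d}<\eta_j$ for all $j$.
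\end{lemma}

\begin{proof}
Take a closed disc in $\D$, add the sets $F_j$ that meet it, and fill in the bounded complementary components. The result is a compact subset of $\D$ with connected complement. Since the $F_j$ are connected and disjoint, it either contains or misses each $F_j$. So there is an exhaustion $\emptyset=L_0\subset L_1\subset\cdots$ of $\D$ by compact sets with these two properties.

A finite disjoint union of compact sets with connected complements has connected complement. On such a set, Runge's theorem allows polynomial approximation of a function together with its first $d$ derivatives. Starting from $P_0=0$, we can therefore choose polynomials $P_k$ such that
\begin{gather*}
\|P_k-P_{k-1}\|_{L_{k-1},d}<2^{-k}\min\bigl(\{1\}\cup\{\eta_j:F_j\subset L_{k-1}\}\bigr),\\
\|P_k-h_j\|_{F_j,d}<\eta_j/2\quad\text{whenever }F_j\subset L_k\setminus L_{k-1}.
\end{gather*}
The function $f=\lim_kP_k$ has the required property.
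\end{proof}

\begin{lemma}\label{facts}
Let $\Phi\in\Hol$ satisfy $\sup_\D|\Phi|=1$.
\begin{enumerate}
\item There is an arc $K$ such that $\|\Phi\|_{sK}\to1$ as $s\to1$.
\item If $|\Phi|$ is constant on each of two circles $s\T$ and $s'\T$, where $0<s<s'<1$, then $\Phi(z)=\lambda z^m$ with $|\lambda|=1$ and $m\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take two radii along which $\Phi$ has limits. If one of the limits is unimodular, any arc containing the end of that radius will do. Otherwise $|\Phi|\leq c<1$ on both radii. On one of the two sectors that they bound, the supremum of $|\Phi|$ is $1$. Let $K$ be the arc of this sector. The maximum of $|\Phi|$ on the part of the sector where $|z|\leq s$ tends to $1$, and by the maximum principle it is at most $\max\{c,\|\Phi\|_{sK}\}$.

(2) A constant multiple $B$ of $\Phi(s'z)$ is a finite Blaschke product, and $|B|$ equals a constant $c>0$ on $\tau\T$, where $\tau=s/s'$. Thus
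\[
B(z)\overline{B(1/\bar z)}=1\quad\text{and}\quad B(z)\overline{B(\tau^2/\bar z)}=c^2
\]
as rational functions. Hence $B(\tau^2w)=c^2B(w)$ for all $w$, so $B$ has only one non-zero Taylor coefficient. Since $\Phi\in\Hol$ and $\sup_\D|\Phi|=1$, the claim follows.
\end{proof}

Let $Z$ be the set of $z\in\D$ for which $G(z,\cdot)$ is constant. As $G$ is not a function of $z$ alone, $Z$ lies in the zero set of a non-zero holomorphic function. So $Z$ has only finitely many points on each circle $s\T$. If $z\notin Z$, then by Liouville's theorem $|Tq(z)|$ can be made arbitrarily large by choosing a polynomial $q$ with suitable derivatives at $\Phi(z)$.

The next lemma is the main step. It makes $Tf$ large somewhere on each arc $sK$, without imposing any condition on $f$ on the circles that will be used for universal approximation.

\begin{lemma}\label{barrier}
Let $K$ be an arc with $\|\Phi\|_{sK}\to1$ as $s\to1$. Let $(t_n)_n$ increase to $1$, let $\Xi\subset\T$ be countable, and let $M>0$. Let $X$ be a relatively closed subset of $[1/2,1)$ such that, for every $s\in X$ and every $n$, the function $|\Phi|$ is not identically $t_n$ on $s\T$. Then there exist
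\begin{itemize}
\item a locally finite family of pairwise disjoint compact radial segments $\sigma_j\subset\D$, which miss all circles $t_n\T$ and all radii $[0,1)\xi$ with $\xi\in\Xi$,
\item polynomials $q_j$ and numbers $\eta_j>0$,
\end{itemize}
such that every $f\in H(\D)$ with $\|f-q_j\|_{\sigma_j,d}<\eta_j$ for all $j$ satisfies $\|Tf\|_{sK}>M$ for all $s\in X$.
\end{lemma}

\begin{proof}
Fix $s\in X$. Only finitely many $t_n$ are at most $\|\Phi\|_{s\T}$, and $|\Phi|^2$ is real-analytic on $s\T$. Hence $|\Phi|$ takes a value in $\{0,t_1,t_2,\dots\}$ at only finitely many points of $s\T$. We can therefore choose $z_s=s\zeta_s$, with $\zeta_s$ interior to $K$, such that
\[
z_s\notin Z,\qquad|\Phi(z_s)|\notin\{0,t_1,t_2,\dots\},\qquad|\Phi(z_s)|>\|\Phi\|_{sK}-(1-s).
\]
Let $q_s$ be a polynomial with $|Tq_s(z_s)|>M$. Let $R_s\subset\D\setminus\{0\}$ be a small closed polar rectangle centred at $\Phi(z_s)$, of diameter less than $1-s$, which misses all circles $t_n\T$. By continuity there are $\eta_s>0$ and an open neighbourhood $V_s$ of $z_s$ such that $\Phi(V_s)\subset R_s$ and
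\begin{equation}\label{stable}
|Tf(z)|>M\quad\text{if }z\in V_s\text{ and }\max_{0\leq i\leq d}\bigl|(f-q_s)^{(i)}(\Phi(z))\bigr|<\eta_s.
\end{equation}

Fix a branch of the argument on $R_s$ and an arc $I\subset K$ with $sI\subset V_s$. The function $\arg\Phi$ is not constant on $sI$. Otherwise $\operatorname{Im}(e^{-i\theta}\Phi)$ would vanish on $sI$ for some real $\theta$, hence on $s\T$ by real-analyticity, and $\Phi$ would be constant. So there are $\zeta',\zeta''\in I$ and real numbers $a_s,b_s$ such that
\[
s'I\subset V_s\quad\text{and}\quad\arg\Phi(s'\zeta')<a_s<b_s<\arg\Phi(s'\zeta'')
\]
for $s'=s$, and therefore for all $s'$ in an open interval $J_s$ containing $s$. By the intermediate value theorem, for every $s'\in J_s$ and every $\theta\in(a_s,b_s)$,
\begin{equation}\label{cross}
\Phi(z)\in R_s\cap(0,1)e^{i\theta}\quad\text{for some }z\in s'K\cap V_s.
\end{equation}

For each $k\geq1$, cover the compact set $X\cap[1-2^{-k},1-2^{-k-1}]$ by finitely many intervals $J_s$ with $s$ in that set. This produces points $x_j\in X$, finite in number or tending to $1$, such that the intervals $J_{x_j}$ cover $X$. Choose $\alpha_j\in(a_{x_j},b_{x_j})$ so that the points $e^{i\alpha_j}$ are distinct and do not belong to $\Xi$. Put
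\[
\sigma_j=R_{x_j}\cap(0,1)e^{i\alpha_j},\qquad q_j=q_{x_j},\qquad\eta_j=\eta_{x_j}.
\]
The segments lie on different radii, so they are disjoint. On $\sigma_j$ we have $|z|\geq\|\Phi\|_{x_jK}-2(1-x_j)$, so they form a locally finite family. The last assertion follows from \eqref{stable} and \eqref{cross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Assume (c) and let $f\in\UU_A(\D,\rho)$. Given $K,\psi,\e$, take $\vp,\delta,N$ from Definition \ref{lifting}. Since $f\circ\Phi\in\UU_A(\D,\rho)$, we have $\|(f\circ\Phi)_{r_n}-\vp\|_K<\delta$ for infinitely many $n\geq N$. For these $n$ we get $\|(Tf)_{r_n}-\psi\|_K\leq\e$. This proves (a), and (a) clearly implies (b).

Now suppose that (c) fails. We shall find $f\in\UU_A(\D,\rho)$, an arc $K$, a function $\psi\in C(K)$ and $\e>0$ such that
\begin{equation}\label{goal}
\|(Tf)_s-\psi\|_K>\e\quad\text{for all $s$ close to $1$}.
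\end{equation}
Then $Tf\notin\UU_A(\D)$, so (b) fails.

\smallskip
\textbf{Step 1: $\Phi$ is not of the form $\lambda z^m$.} Take $K$ from Lemma \ref{facts}(1). By Lemma \ref{facts}(2), there is $s_0\in[1/2,1)$ such that $|\Phi|$ is non-constant on $s\T$ for all $s\geq s_0$. Apply Lemma \ref{barrier} with $t_n=r_n$, $\Xi=\emptyset$, $M=1$ and $X=[s_0,1)$. The arcs $r_nK_n$ and the segments $\sigma_j$ satisfy the hypotheses of Lemma \ref{runge}. So there is $f\in H(\D)$ with
\[
\|f_{r_n}-p_n\|_{K_n}<1/n\quad\text{and}\quad\|f-q_j\|_{\sigma_j,d}<\eta_j\qquad\text{for all }n,j.
\]
By \eqref{crit}, $f\in\UU_A(\D,\rho)$, and \eqref{goal} holds with $\psi=0$ and $\e=1$.

\smallskip
\textbf{Step 2: $\Phi(z)=\lambda z^m$, with $|\lambda|=1$ and $m\geq1$.} The map $f\mapsto f(\lambda\,\cdot)$ is a bijection of $\UU_A(\D,\rho)$. After replacing each $w_i$ by $\lambda^{-i}w_i$ in $G$, we may thus assume that $\lambda=1$. Since (c) fails, one of the following holds:
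\begin{enumerate}[(I)]
\item $m\geq2$;
\item $m=1$ and $G$ depends on one of $w_1,\dots,w_d$;
\item $m=1$, $G$ depends only on $(z,w_0)$, and $G$ lacks the lifting property.
\end{enumerate}
In cases (I) and (II), let $K$ be a half-circle, $\psi=0$ and $\e=1$. In case (III), let $K,\psi,\e$ be a triple for which the requirement of Definition \ref{lifting} cannot be met.

We claim that there are a subsequence $(t_n)_n$ of $\rho$, points $\zeta_n\in K$, and functions $h_n$ holomorphic near $t_nK_n\cup\{t_n\zeta_n^m\}$ such that, with $s_n=t_n^{1/m}$,
\begin{equation}\label{local}
\sup_{\zeta\in K_n}|h_n(t_n\zeta)-p_n(\zeta)|<\frac1n\quad\text{and}\quad|Th_n(s_n\zeta_n)-\psi(\zeta_n)|>\e.
\end{equation}
The second expression makes sense because it only involves $h_n$ near $\Phi(s_n\zeta_n)=t_n\zeta_n^m$.

\smallskip
\textbf{Case I.} Let $t_n=r_n$. As $\zeta\mapsto\zeta^m$ maps $K$ onto $\T$, infinitely many $\zeta\in K$ satisfy $\zeta^m\notin K_n$. Choose such a point $\zeta_n$ with $s_n\zeta_n\notin Z$. Let $h_n(z)=p_n(z/t_n)$ near $t_nK_n$. Near $t_n\zeta_n^m$, let $h_n$ be a polynomial $q$ with $|Tq(s_n\zeta_n)|>1$.

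\smallskip
\textbf{Case II.} Let $t_n=r_n$. There are $w',w''\in\C^d$ such that the function $D(z,w_0)=G(z,w_0,w')-G(z,w_0,w'')$ is not identically zero. The points $z$ with $D(z,\cdot)\equiv0$ form a closed discrete subset of $\D$. So we can choose $\zeta_n\in K$ and then $w_0$ such that, with $z_n=t_n\zeta_n$,
\[
|w_0-p_n(\zeta_n)|<1/n\quad\text{and}\quad D(z_n,w_0)\neq0.
\]
By Liouville's theorem there are $w_1,\dots,w_d$ with $|G(z_n,w_0,\dots,w_d)|>1$. Put $h(z)=p_n(z/t_n)+w_0-p_n(\zeta_n)$, and let $Q$ be a polynomial with $(h+Q)^{(i)}(z_n)=w_i$ for $0\leq i\leq d$. Then $Q(z_n)=0$. With $\beta(z)=(1+z/z_n)/2$ and a positive integer $N$, define
\[
h_n=h+Q\cdot\bigl(1-(1-\beta^N)^{d+1}\bigr).
\]
Since $(1-\beta^N)^{d+1}$ vanishes to order $d+1$ at $z_n$, we have $h_n^{(i)}(z_n)=w_i$ for $0\leq i\leq d$. This gives the second inequality in \eqref{local}. On $t_n\T$, the factor multiplying $Q$ is bounded by $1+2^{d+1}$, and as $N\to\infty$ it tends to $0$ uniformly outside any neighbourhood of $z_n$. Because $Q(z_n)=0$, it follows that $\|h_n-h\|_{t_n\T}\to0$. So the first inequality holds for large $N$.

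\smallskip
\textbf{Case III.} The requirement of Definition \ref{lifting} fails for $\vp=p_n|_K$, $\delta=1/n$ and every $N$. Hence there are a term $t_n$ of $\rho$, larger than those already chosen, a point $\zeta_n\in K$ and $w\in\C$ such that
\[
|w-p_n(\zeta_n)|<1/n\quad\text{and}\quad|G(t_n\zeta_n,w)-\psi(\zeta_n)|>\e.
\]
Take $h_n(z)=p_n(z/t_n)+w-p_n(\zeta_n)$. This proves the claim.

\smallskip
Next choose open intervals $J_n\ni s_n$ with pairwise disjoint closures in $(0,1)$. Take them so short that $h_n$ is holomorphic near the radial segment $\tau_n=\{s^m\zeta_n^m:s\in\overline{J_n}\}$ and that $|Th_n(s\zeta_n)-\psi(\zeta_n)|>\e$ for all $s\in\overline{J_n}$. By compactness there is $\eta_n'\in(0,1/n)$ such that
\begin{equation}\label{near}
\|f-h_n\|_{\tau_n,d}<\eta_n'\quad\Longrightarrow\quad|Tf(s\zeta_n)-\psi(\zeta_n)|>\e\ \text{ for all }s\in\overline{J_n}.
\end{equation}
Apply Lemma \ref{barrier} with
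\[
\Xi=\{\zeta_n^m:n\geq1\},\qquad M=\|\psi\|_K+\e,\qquad X=[1/2,1)\setminus\bigcup_nJ_n.
\]
Its hypotheses hold because $|\Phi|=s^m$ on $s\T$ and no $s_n$ lies in $X$.

The sets $F_n=t_nK_n\cup\tau_n$ are pairwise disjoint and miss all the segments $\sigma_j$. Each of their components is an arc of a circle, a segment, or the union of an arc and a segment with one common point. Lemma \ref{runge} applies to these components together with the $\sigma_j$. It gives $f\in H(\D)$ with
\[
\|f-h_n\|_{F_n,d}<\eta_n'\quad\text{and}\quad\|f-q_j\|_{\sigma_j,d}<\eta_j\qquad\text{for all }n,j.
\]
By \eqref{local} and \eqref{crit}, $f\in\UU_A(\D,\rho)$. The inequality in \eqref{goal} holds for $s\in\bigcup_nJ_n$ by \eqref{near}, and for $s\in X$ by Lemma \ref{barrier}. This completes the proof.
\end{proof}

\subsection{Applications}

Theorem \ref{class} shows that no non-degenerate differential operator of positive order, linear or not, preserves Abel universality. The case $Tf=f'$ is the result of \cite{CM} recalled in the introduction. In order zero we obtain the following explicit criterion, which completes the proof of Theorem (B).

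\begin{cor}\label{weighted}
Let $u,v\in H(\D)$ with $u\not\equiv0$, let $g$ be a non-constant entire function, and let $\Phi\in\Hol$ satisfy $\sup_\D|\Phi|=1$. The following are equivalent:
\begin{enumerate}
\item $u\cdot(g\circ f\circ\Phi)+v\in\UU_A(\D,\rho)$ for all $f\in\UU_A(\D,\rho)$;
\item $u\cdot(g\circ f\circ\Phi)+v\in\UU_A(\D)$ for all $f\in\UU_A(\D,\rho)$;
\item $\Phi$ is a rotation, $u,v\in A(\D)$, and $u$ has no zero on $\T$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (3) and let $f\in\UU_A(\D,\rho)$. By \cite[Theorem 2.1]{CMM}, $g\circ f\circ\Phi\in\UU_A(\D,\rho)$. Given an arc $K$ and $\psi\in C(K)$, approximate $(\psi-v)/u$ on $K$ by its dilates. This yields (1), and hence (2).

Assume (2). By Theorem \ref{class}, $\Phi$ is a rotation and $u(z)g(w)+v(z)$ has the lifting property. Fix an arc $K$ and $0<\e\leq1/4$. Using the lifting property with $\psi=0$ and with $\psi=1$, we find $a,b\in C(K)$ such that, on $K$ and for all large $n$,
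\begin{equation}\label{ab}
|u_{r_n}a+v_{r_n}|\leq\e,\qquad|u_{r_n}b+v_{r_n}-1|\leq\e,\qquad|u_{r_n}(b-a)-1|\leq2\e.
\end{equation}
(The third inequality follows from the first two.) In particular $b-a$ has no zero on $K$. Taking $\e=1/4$ gives a constant $C$, depending only on $K$, such that $1/C\leq|u_{r_n}|\leq C$ on $K$ for large $n$.

For any $\e\leq1/4$, the third inequality in \eqref{ab} now gives $|b-a|\geq1/(2C)$, and then $\|u_{r_n}-u_{r_k}\|_K\leq8C\e$ for large $n,k$. So $(u_{r_n})_n$ is a Cauchy sequence in $C(K)$. The first inequality then shows that $\limsup_{n,k\to\infty}\|v_{r_n}-v_{r_k}\|_K\leq2\e$, so $(v_{r_n})_n$ is also a Cauchy sequence. Two arcs cover $\T$, so by the maximum principle both sequences converge uniformly on $\overline{\D}$. Thus $u,v\in A(\D)$, and the lower bound for $|u_{r_n}|$ shows that $u$ has no zero on $\T$.
\end{proof}

\begin{remark}\label{degenerate}{\rm
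Neither part of the non-degeneracy assumption can be dropped from Theorem \ref{class}. If $v\in\UU_A(\D,\rho)$, then both $f\mapsto v$ and $f\mapsto f(z/2)+v$ map all of $H(\D)$ into $\UU_A(\D,\rho)$. When $u$ and $v$ are bounded, however, Corollary \ref{weighted} holds for all $\Phi\in\Hol$, since $\sup_\D|\Phi|<1$ makes $u\cdot(g\circ f\circ\Phi)+v$ bounded.}
\end{remark}

\section{A residual set of symbols for which the composition is Abel universal}\label{generic}

By \cite[Theorem 5.1]{CMM}, a generic $f$ remains Abel universal after composition with any automorphism, so the functions of Theorem (A) form a meagre set. We show that a generic $f$ also remains Abel universal after composition with a generic self-map. The space $\Hol$ is Polish, being the compact unit ball of $H^\infty$ (for local uniform convergence) with the unimodular constants removed. Category arguments in this ball were used by Maronikolakis \cite{Mar} to produce Blaschke products with universal radial behaviour. The use of Mergelyan's theorem on injective images of arcs follows \cite[Section 4]{CM2}.

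\begin{theorem}\label{pairs}
The set of pairs $(f,\Phi)$ with $f\circ\Phi\in\UU_A(\D,\rho)$ is residual in $H(\D)\times\Hol$.
\end{theorem}

\begin{proof}
Composition is continuous on $H(\D)\times\Hol$, so the sets
\[
\mathcal O_n=\bigcup_{k\geq n}\bigl\{(f,\Phi):\ \|(f\circ\Phi)_{r_k}-p_n\|_{K_n}<1/n\bigr\}
\]
are open. By \eqref{crit}, it suffices to prove that each $\mathcal O_n$ is dense. Fix $n$, a pair $(f_1,\Phi_1)$, a disc $L=\{|z|\leq R\}$ with $0<R<1$, and $\e\in(0,1/n)$.

By Carath\'eodory's theorem \cite[Theorem I.2.1]{Garnett}, there is a finite Blaschke product $B$ with $\|B-\Phi_1\|_L<\e$. Since $K_n\neq\T$, there is a positive trigonometric polynomial whose derivative is positive on $K_n$. Write it as $\operatorname{Re}H(e^{i\theta})$, where $H$ is a polynomial. For $\eta>0$, the function
\[
\Phi=Be^{-\eta H}
\]
belongs to $\Hol$ and is holomorphic near $\overline{\D}$. Take $\eta$ so small that $\|\Phi-\Phi_1\|_L<\e$ and $|\Phi|>R$ on $\T$.

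On $\T$ we have $\log|\Phi|=-\eta\operatorname{Re}H$, which has negative derivative along $K_n$. By continuity there is $k\geq n$ such that $|\Phi|>R$ on $r_k\T$ and $|\Phi|$ is strictly monotone along $r_kK_n$. Hence $\gamma(\zeta)=\Phi(r_k\zeta)$ maps $K_n$ homeomorphically onto a Jordan arc $\Gamma$ disjoint from $L$. The set $L\cup\Gamma$ has connected complement, so Mergelyan's theorem gives a polynomial $f$ with
\[
\|f-f_1\|_L<\e\quad\text{and}\quad\|f-p_n\circ\gamma^{-1}\|_\Gamma<\e.
\]
Then $(f,\Phi)\in\mathcal O_n$, which proves density.
\end{proof}

\begin{proof}[Proof of Theorem {\rm(C)}]
Recall the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kechris}: a residual subset of a product of two Polish spaces has residual sections over a residual set of points. Together with Theorem \ref{pairs} and the residuality of $\UU_A(\D,\rho)$, it gives a residual set of $f\in\UU_A(\D,\rho)$ for which
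\[
\Hol_f=\{\Phi\in\Hol:\ f\circ\Phi\in\UU_A(\D,\rho)\}
\]
is residual in $\Hol$.

An Abel universal function has no finite radial limit at any point of $\T$. So no $\Phi\in\Hol_f$ has a radial limit lying in $\D$. By Fatou's theorem, such a $\Phi$ is inner. It is a Blaschke product, because a non-trivial singular factor would force the radial limit $0$ at some point \cite[Theorem II.6.2]{Garnett}.

Finally, for each $N$ the Blaschke products of degree at most $N$ form a closed subset of $\Hol$. This subset has empty interior, as $tB\to B$ when $t\uparrow1$. Removing these countably many sets from $\Hol_f$ leaves a residual set of infinite Blaschke products.
\end{proof}

\end{document}
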